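# Phase sensitivity of a three-level V-type atomic system beyond the two-photon resonance condition for probe pulses of arbitrary strength

Claude

*Autonomous unpublished manuscript*

**Abstract**
The dependence of the probe response of a V-type atom on the relative phase of the applied fields is studied beyond the two-photon resonance condition, without expansion in either field. For a monochromatic probe, the absorption, dispersion and bistability curve are proved to be exactly phase independent, even at maximal quantum interference. For a pulse, it is shown that the phase sensitivity in general does not disappear, however many bandwidths separate the pulse from the resonance. Below maximal interference it decays exponentially with the ratio of detuning to bandwidth, at an explicit rate valid for every coupling field. For equal decay rates this exponent is optimal within a factor of two, and exact in the limit of a weak probe or of weak interference. Exponential suppression is also proved for a medium of any optical depth.

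## 1. Introduction

When two excitation pathways connect the same atomic states, their relative phase controls the optical response. This happens in closed loops of laser-driven transitions [1, 2], and in V-type atoms whose decay channels interfere [3]. Mahmoudi and Evers [4] showed that, to first order in the probe, the phase dependence of a double-Λ medium is confined to multiphoton resonance. Mousavi *et al* [5] reached the corresponding conclusion for the V-type atom. They used first-order Floquet theory for the susceptibility and a numerical solution with six harmonics for optical bistability (OB).

Off-resonant loops have also been treated by a series in the probe field [6], and periodically driven atoms by non-perturbative Floquet methods [7, 8]. Conditions for a unique periodic state were given in [9]. Recently, Wolff *et al* [10] characterized the dissipators that erase the initial state under every drive. Phase effects produced by multiphoton interference are known for bichromatic driving [11] and for few-cycle pulses [12, 13]. To our knowledge, none of these works bounds the phase sensitivity of an off-resonant pulse at arbitrary intensity. The question matters because a group index is measured with a pulse, whose spectral components do not act independently in a saturable medium.

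In this paper, we answer this question for the V-type atom. We first prove the conclusion of [5] to all orders for a monochromatic probe. We then derive an exponential bound for pulses, equation (17), and extend it to optically thick media. Finally, a solvable case shows that the residual sensitivity is non-zero and that the exponent is close to optimal, equation (28). We use a Fourier series in the phase, as Roudnev and Esry did [12], and a shift into complex time, which is familiar from averaging theory [14]. The main new step is a dissipative estimate that controls this shift for fields of any strength.

## 2. Theoretical analysis

### 2.1. Model and equations

We use the model of [5], with ground level $|1\rangle$ and excited levels $|2\rangle$, $|3\rangle$, and give the probe an envelope $f(t)$. With $\hbar=1$, in the frame rotating at the coupling frequency,

$$
\begin{aligned}
H&=H_0-f(t)e^{-i\theta}|3\rangle\langle1|-f^*(t)e^{i\theta}|1\rangle\langle3|,\qquad \theta=\delta t+\varphi,\\
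H_0&=-\Delta_c|2\rangle\langle2|+(\delta-\Delta_p)|3\rangle\langle3|-\Omega_c(|2\rangle\langle1|+|1\rangle\langle2|).
\end{aligned}\tag{1}
$$

Here $\Omega_c$ is the real coupling Rabi frequency, $\Delta_c$ and $\Delta_p$ are the one-photon detunings, and $\varphi$ is the relative phase. The two-photon detuning is $\delta=\omega_p-\omega_c\neq0$. The master equation is

$$
\dot\rho=-i[H,\rho]+\mathcal D_\Gamma\rho,\qquad
\mathcal D_\Gamma\rho=2\,\mathrm{Tr}(\Gamma\rho)|1\rangle\langle1|-\Gamma\rho-\rho\Gamma .\tag{2}
$$

The matrix $\Gamma$ acts on the excited levels. It and its eigenvalues are

$$
\Gamma=\begin{pmatrix}\gamma_2&\eta\sqrt{\gamma_2\gamma_3}\\ \eta\sqrt{\gamma_2\gamma_3}&\gamma_3\end{pmatrix},\qquad
\gamma_\pm=\frac{\gamma_2+\gamma_3}{2}\pm\sqrt{\frac{(\gamma_2-\gamma_3)^2}{4}+\eta^2\gamma_2\gamma_3},\tag{3}
$$

where $\gamma_2,\gamma_3>0$ and $\eta\in[-1,1]$ measures the interference. The eigenvectors are denoted by $|\pm\rangle$. Note that $\gamma_->0$ unless $|\eta|=1$.

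### 2.2. Susceptibility, group delay and optical bistability

Let $\rho(t)$ be the solution after transients have decayed. We project the probe polarization on a detection mode $g(t)$:

$$
S(\varphi)=\big\langle g^*(t)\,e^{i\theta}\rho_{31}(t)\big\rangle=\sum_n S_ne^{in\varphi}.\tag{4}
$$

For an integrable $g$, the brackets denote the integral over time. If $f$, $g$ and $e^{i\delta t}$ have a common period, they denote the mean over it. We write $\|g\|=\langle|g|\rangle$.

For $g=f$, the ratio $S/\langle|f|^2\rangle$ is proportional to the effective susceptibility, so $\mathrm{Im}\,S$ gives the absorption and $\mathrm{Re}\,S$ the dispersion. For $g=tf$, $\mathrm{Im}\,S$ gives the change of $\langle t|f|^2\rangle$ in a thin sample, and hence the group delay. The phase sensitivity is carried by the $S_n$ with $n\ne0$.

In the mean-field ring cavity of [5], the incident and transmitted amplitudes $y$ and $x$ obey

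$$
y=x-2iC\gamma_3\,\bar\rho_{31}(x).\tag{5}
$$

Here $C$ is the cooperation parameter and $\bar\rho_{31}$ is the mean of $e^{i\theta}\rho_{31}$ for a monochromatic probe.

### 2.3. Relaxation in arbitrary fields

We need an estimate that remains valid when the Hamiltonian is slightly non-Hermitian. Consider the trace-preserving equation

$$
\dot\rho=-i[H(t)+iK(t),\rho]+\mathcal D_\Gamma\rho ,\tag{6}
$$

where $H$ and $K$ are continuous and Hermitian. The matrix $H$ is arbitrary. The matrix $K$ only connects $|1\rangle$ with the excited levels, and its operator norm is at most $k$. For $|\eta|<1$ we define

$$
\mu=\gamma_++\gamma_--\frac{2}{\sqrt3}(\gamma_+-\gamma_-),\qquad
\Omega_s=\tfrac12\sqrt{\gamma_-\max(\gamma_-,\mu)},\tag{7}
$$

and assume $q=k/\Omega_s<1$.

Let $Q$ project on the excited levels and put $Z=|1\rangle\langle1|-Q$. Any matrix $X$ splits into an even part $X_e=(X+ZXZ)/2$ and an odd part $X_o=X-X_e$. We follow a traceless solution $X(t)$ of (6) in two cases.

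If $\mu\le\gamma_-$, we use the trace norm and write $\mathcal D_\Gamma=\gamma_-\mathcal D_Q+\mathcal D_{\Gamma-\gamma_-Q}$. For traceless $X$ one has $\mathcal D_QX=-X_o-2X_e$, and therefore

$$
e^{t\gamma_-\mathcal D_Q}X=e^{-\gamma_-t}\left[\frac{1+e^{-\gamma_-t}}2X-\frac{1-e^{-\gamma_-t}}2ZXZ\right].\tag{8}
$$

The norm of the bracket is at most that of $X$. Since $\Gamma-\gamma_-Q\ge0$, the generator $-i[H,\cdot]+\mathcal D_{\Gamma-\gamma_-Q}$ has Lindblad form and cannot increase the trace norm of any matrix. The term $[K,\cdot]$ increases it at a rate of at most $2k=q\gamma_-$. By the Trotter product formula, the norm decays at a rate of at least $(1-q)\gamma_-$.

If $\mu>\gamma_-$, we use the Hilbert–Schmidt norm and work in the basis $|1\rangle,|\pm\rangle$. The odd elements are damped at rates $\gamma_\pm$, and $X_{+-}$, $X_{-+}$ at the rate $\gamma_++\gamma_-\ge\mu$. The diagonal $(-p_+-p_-,\,p_+,\,p_-)$ contributes

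$$
4\gamma_+|p_+|^2+4\gamma_-|p_-|^2+2(\gamma_++\gamma_-)\,\mathrm{Re}\,p_+^*p_-
$$

to $-\mathrm{Re}\,\mathrm{Tr}(X^\dagger\mathcal D_\Gamma X)$. If we subtract $\mu$ times the squared norm of the diagonal, the remaining quadratic form has non-negative diagonal entries and zero determinant, by (7). It is therefore non-negative. The map $[K,\cdot]$ exchanges even and odd parts and has norm at most $2k=q\sqrt{\gamma_-\mu}$. Thus

$$
\frac12\frac{d}{dt}\|X\|^2\le-\gamma_-\|X_o\|^2-\mu\|X_e\|^2+4k\|X_o\|\|X_e\|\le-(1-q)\gamma_-\|X\|^2 .\tag{9}
$$

In both cases, in the norm chosen,

$$
\|X(t)\|\le e^{-(1-q)\gamma_-(t-t_0)}\|X(t_0)\|,\qquad t\ge t_0.\tag{10}
$$

For $K=0$, the existence of some rate independent of $H$ follows from [10]. The value $\gamma_-$ is optimal, since $|-\rangle\langle1|$ decays at this rate when $H=0$.

Now start (6) from $|1\rangle\langle1|$ at time $t_0$, and let $\rho_0$ be the density matrix obtained with $K=0$. The difference $\rho-\rho_0$ is traceless and obeys (6) with the source term $[K,\rho_0]$. This source is at most $2k$ in trace norm. In Hilbert–Schmidt norm it is at most $\sqrt2k$, as one sees for pure states and then by convexity. Because $\mu\le2\gamma_-$, it is at most $q\gamma_-$ in either case. Integration with (10) gives

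$$
\|\rho-\rho_0\|\le\frac q{1-q},\qquad \|\rho\|\le\frac1{1-q}.\tag{11}
$$

By (10), these solutions converge as $t_0\to-\infty$ to the unique bounded solution of unit trace, which also obeys (11). The convergence is uniform for $q$ bounded away from 1. Hence this solution is holomorphic in any parameter on which $H+iK$ depends holomorphically.

### 2.4. Monochromatic probe beyond the two-photon resonance condition

Let $f=\Omega_p$ be constant, with $\Omega_p\Omega_c\neq0$. For $|\eta|<1$, equation (10) shows that there is a unique attracting periodic state. For $|\eta|=1$, the state $|-\rangle$ does not decay, and a separate argument is needed.

Let $V(t)$ be the propagator without emission, $\dot V=(-iH-\Gamma)V$. The probability density of the first emission, $W_\rho(t)=2\,\mathrm{Tr}(\Gamma V\rho V^\dagger)$, is analytic in $t$. It vanishes identically only if there is a non-zero solution $\alpha|1\rangle+\beta|-\rangle$ of the Schrödinger equation, that is, if

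$$
i\dot\alpha=-\Omega_-^*\beta,\qquad i\dot\beta=-\Omega_-\alpha+\epsilon\beta,\qquad \Omega_+\alpha=\xi\beta .\tag{12}
$$

Here $\Omega_\pm=\langle\pm|2\rangle\Omega_c+\langle\pm|3\rangle\Omega_pe^{-i\theta}$, $\epsilon=\langle-|H_0|-\rangle$ and $\xi=\langle+|H_0|-\rangle$. All four overlaps are real and non-zero.

If $\alpha\equiv0$, which is forced when $\xi=0$, the first equation gives $\beta\equiv0$. Otherwise $\zeta=\beta/\alpha=\Omega_+/\xi$ must satisfy $i\dot\zeta=-\Omega_-+\epsilon\zeta+\Omega_-^*\zeta^2$ on an interval. The harmonic $e^{i\theta}$ occurs only in the last term, with the non-zero coefficient $\langle-|3\rangle\Omega_p^*(\langle+|2\rangle\Omega_c/\xi)^2$. This is impossible for $\delta\ne0$.

Each $W_\rho$ therefore has only isolated zeros. By compactness, $\int_0^T\min(W_\rho,W_{\rho'})\,dt\ge m>0$ for all pairs of states, where $T=2\pi/|\delta|$. Every emission resets the atom to $|1\rangle$, so after one period the two evolved states share a positive part of trace at least $m$. Every traceless Hermitian matrix is a multiple of the difference of two orthogonal states. The one-period map thus contracts trace distances by a factor $1-m$, and the periodic state is again unique and attracting.

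As in [4], a change of $\varphi$ is a shift of time. Uniqueness then gives, for all $|\eta|\le1$ and all field strengths,

$$
\rho(t)=R(\delta t+\varphi),\qquad \bar\rho_{31}=\frac1{2\pi}\int_0^{2\pi}e^{i\theta}R_{31}(\theta)\,d\theta ,\tag{13}
$$

with $R$ independent of $\varphi$. The susceptibility, the group index derived from it and the whole OB curve (5) are exactly phase independent.

### 2.5. Pulsed probe beyond the two-photon resonance condition

For a pulse, a time shift also moves the envelope, and the preceding argument fails. From now on $|\eta|<1$. Let $f$ and $g$ be holomorphic and bounded on a strip containing $|\mathrm{Im}\,t|\le\sigma$, with $\langle|g|\rangle$ bounded on its horizontal lines.

In (1) and (4) we replace $f(t)$, $f^*(t)$ and $g^*(t)$ by $f(t+\tau)$, $[f(t+\tau^*)]^*$ and $[g(t+\tau^*)]^*$, leaving $\theta$ unchanged. All three are holomorphic in $\tau$. The Hamiltonian acquires an anti-Hermitian part of the type allowed in (6). For $|\mathrm{Im}\,\tau|\le\sigma$, its norm is at most

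$$
k(\sigma)=\tfrac12\sup_{t,\;0\le\sigma'\le\sigma}|f(t+i\sigma')-f(t-i\sigma')| .\tag{14}
$$

If $k(\sigma)<\Omega_s$, the resulting signal $S(\varphi,\tau)$ is holomorphic in $\tau$ by section 2.3. For real $\tau$, the substitution $t\to t-\tau$ gives $S(\varphi,\tau)=S(\varphi-\delta\tau)$. The $n$th Fourier coefficient in $\varphi$ is therefore $S_ne^{-in\delta\tau}$ throughout the strip. Taking $\tau=i\sigma\,\mathrm{sgn}(n\delta)$ and using (11), we obtain

$$
|S_n|\le\frac{\max_\pm\langle|g(t\pm i\sigma)|\rangle}{1-k(\sigma)/\Omega_s}\;e^{-|n\delta|\sigma}.\tag{15}
$$

Suppose now that the spectra of $f$ and $g$ lie in $[-B,B]$ and that $|f(t)|\le A$. Such functions are entire of exponential type $B$. They obey the classical inequalities [15, 16]

$$
|f(t+i\sigma)-f(t-i\sigma)|\le2A\sinh B\sigma,\qquad \langle|g(t\pm i\sigma)|\rangle\le e^{B\sigma}\|g\| .\tag{16}
$$

Put $r=|\delta|/B$. For $r>1$, no spectral component of the probe is two-photon resonant. We also define

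$$
\lambda(b)=\frac{A}{b+\sqrt{b^2+A^2}}=e^{-\mathrm{arsinh}(b/A)}<1 .
$$

Choose $\sigma$ so that $A\sinh B\sigma=q\Omega_s$, with $q=1-1/(|n|r)$. Then $e^{-B\sigma}=\lambda(q\Omega_s)\le\lambda(\Omega_s)/q$ and $q^{-(|n|r-1)}\le e$. Equation (15) becomes our main bound,

$$
\boxed{\,|S_n|\le e\,|n|\,r\,\lambda(\Omega_s)^{|n|r-1}\,\|g\|,\qquad n\neq0,\quad r>1 .}\tag{17}
$$

Summing over $n$, with $\lambda=\lambda(\Omega_s)$,

$$
|S(\varphi)-S_0|\le\frac{2e\,r\,\lambda^{r-1}}{(1-\lambda^r)^2}\,\|g\| .\tag{18}
$$

These bounds hold for every $A$, and they contain neither $\Omega_c$ nor the one-photon detunings.

### 2.6. Optically thick medium

Let both fields copropagate through a sample of length $L$. In retarded time, the Rabi frequencies $\Omega_j(z,t)$ of the transitions $|1\rangle\to|j\rangle$ obey

$$
\partial_z\Omega_j=i\sum_{l=2,3}\kappa_{jl}\rho_{l1},\qquad \Omega_2(0,t)=\Omega_c,\quad\Omega_3(0,t)=fe^{-i\theta},\tag{19}
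$$

where $\kappa_{jl}$ is a constant matrix of operator norm $\kappa$. This includes pump depletion and all generated sidebands.

After the shift by $\tau$, the conjugate fields become independent variables $\bar\Omega_j$, with $\partial_z\bar\Omega_j=-i\sum_l\kappa_{jl}^*\rho_{1l}$. The norm of $K$ is the length of the vector $v_j=(\Omega_j-\bar\Omega_j^*)/2$. Put $q(z)=\sup_t|v|/\Omega_s$.

By section 2.3, $\rho$ is a bounded holomorphic function of the fields, in the supremum norm, on the set $q<3/4$. It is therefore Lipschitz on $q\le1/2$. While $q\le1/2$, the propagation equations have a unique solution, and it is holomorphic in $\tau$.

Since $\rho_0$ is Hermitian, only $\rho-\rho_0$ drives $v$, and (11) gives $|\partial_zv|\le\kappa q/(1-q)\le2\kappa q$. By Gronwall's inequality, $q(z)\le q(0)e^{2\kappa z/\Omega_s}$. Thus $q\le1/2$ and $\|\rho\|\le2$ throughout the sample, provided that

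$$
A\sinh B\sigma\le\Omega_L,\qquad \Omega_L=\tfrac12\Omega_se^{-2\kappa L/\Omega_s}.
$$

The transmitted signal $S^{\rm out}=\langle g^*e^{i\theta}\Omega_3(L,t)\rangle$ is the sum of the phase-independent input $\langle g^*f\rangle$ and the integral of the polarization over $z$. The argument leading to (15) now yields

$$
|S_n^{\rm out}|\le2\kappa L\,\lambda(\Omega_L)^{|n|r-1}\|g\|,\qquad n\ne0 .\tag{20}
$$

### 2.7. A solvable case

To test the bound, we take $\gamma_2=\gamma_3=1$, $0<\eta<1$, $\Delta_c=0$ and $\Delta_p=\delta$. Then $\gamma_\pm=1\pm\eta$, and we write $P=1-\eta^2$.

Let $f=g=Au(Bt)$ with real $u$, and let $B\to0$ at fixed $r$. The steady state for frozen values of $a=f(t)$ and $\theta$ varies at a rate $O(B)$. By (10), the true state differs from it by $O(B)$, uniformly in time.

In the basis $|\pm\rangle=(|3\rangle\pm|2\rangle)/\sqrt2$, the Rabi frequencies are $\Omega_\pm=(ae^{-i\theta}\pm\Omega_c)/\sqrt2$. Put $I_\pm=|\Omega_\pm|^2$. The frozen steady state has $\rho_{j1}=i\Omega_jw_j$ and $\rho_{jl}=\Omega_j\Omega_l^*(w_j+w_l)/(\gamma_j+\gamma_l)$, where $j,l=\pm$ and

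$$
\gamma_jw_j+\sum_lI_l\left(\frac{w_j+w_l}{\gamma_j+\gamma_l}+\frac{w_l}{\gamma_l}\right)=1 .
$$

The solution is

$$
\begin{aligned}
w_\pm&=\frac{\gamma_\mp+I_\mp/\gamma_\mp\pm(I_+-I_-)/2}{D},\\
D&=P+\frac{2I_+I_-}{P}+\sum_\pm\left[I_\pm\Big(\frac{2\gamma_\mp}{\gamma_\pm}+\frac{\gamma_\pm}2\Big)+\frac{I_\pm^2}{\gamma_\pm}\right],
\end{aligned}\tag{21}
$$

and $e^{i\theta}\rho_{31}=\frac i2[a(w_++w_-)+\Omega_ce^{i\theta}(w_+-w_-)]$.

To first order in $\Omega_c$ we have $I_\pm=a^2/2\pm\varepsilon$, with $\varepsilon=a\Omega_c\cos\theta$. At $\Omega_c=0$, equation (21) gives

$$
D=\frac EP,\qquad w_++w_-=\frac{2P+a^2}{E},\qquad w_+-w_-=\frac{\eta(a^2-2P)}{E},
$$

$$
\partial_\varepsilon(w_++w_-)=-\frac{2\eta}E+\frac{\eta(2P+a^2)(8-P+2a^2)}{E^2},
$$

where

$$
E=a^4+\tfrac12(5+3\eta^2)a^2+P^2=(a^2+b_1^2)(a^2+b_2^2),\qquad0<b_1<b_2.\tag{22}
$$

At $a^2=-\gamma_-^2$ one finds $E=-\gamma_-^2P/2<0$, so $b_1<\gamma_-\le2\Omega_s$. Collecting terms, we obtain, to all orders in the probe,

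$$
a\,e^{i\theta}\rho_{31}=\frac{ia^2(2P+a^2)}{2E}+\frac{\eta\Omega_c}2\big[G(a)\sin\theta+iF(a)\cos\theta\big]+O(\Omega_c^2),\tag{23}
$$

with

$$
\begin{aligned}
G&=\frac{a(2P-a^2)}E=\frac1{b_2^2-b_1^2}\left[\frac{(2P+b_1^2)a}{a^2+b_1^2}-\frac{(2P+b_2^2)a}{a^2+b_2^2}\right],\\
F&=\frac{a(2P+a^2)\,[a^4+(4+P/2)a^2-P^2]}{E^2}.
\end{aligned}\tag{24}
$$

The function $F$ has double poles at $a=\pm ib_1$, because $b_1^2<P<1$ prevents its numerator from vanishing there.

## 3. Results and discussion

We first show that the phase sensitivity survives beyond the two-photon resonance condition. In the setting of section 2.7, take $\delta>0$ and the single pulse $u(s)=[\sin(s/2)/(s/2)]^2$. Its spectrum is a triangle on $[-B,B]$. By (23), the phase-dependent part of $B\,\mathrm{Re}\,S$ tends, at first order in $\Omega_c$, to

$$
\tfrac12\eta\Omega_c\sin\varphi\int G(Au(s))\cos(rs)\,ds .
$$

For odd $M$, the coefficient of $a^M$ in $G$ is non-zero, since $(2P+b^2)/b^{M+1}$ decreases strictly with $b$. The integral $\int u^M\cos(rs)\,ds$ is proportional to an $M$-fold convolution of the triangle. It vanishes for $M\le r$ and is positive for $M>r$. The leading term is thus of order $A^M$, where $M$ is the smallest odd integer above $r$.

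Consequently, **for every $r>1$ there are finite-energy pulses with a phase-dependent dispersion**. The first-order theory of [4, 5] predicts no phase dependence for these pulses. For comparison, (17) with $g=f$ forbids any term of order below $A^r$.

Next we take the two-tone probe $f=g=A\cos Bt$, with $\delta=NB$ and odd $N\ge3$. Its components are detuned from the coupling field by $(N\pm1)B$. Let $F_N$ and $G_N$ be the means of $F(A\cos s)\cos Ns$ and $G(A\cos s)\cos Ns$. In the limit $B\to0$,

$$
S(\varphi)=\text{const}+\tfrac12\eta\Omega_c\,(G_N\sin\varphi+iF_N\cos\varphi)+O(\Omega_c^2).\tag{25}
$$

The coefficients follow by partial fractions from

$$
\frac1{2\pi}\int_0^{2\pi}\frac{A\cos s\,\cos Ns}{A^2\cos^2s+b^2}\,ds=(-1)^{(N-1)/2}\frac{\lambda(b)^N}{\sqrt{A^2+b^2}}\tag{26}
$$

and its derivative with respect to $b^2$. At large $N$ the poles at $\pm ib_1$ dominate. Thus $|G_N|$ and $|F_N|$ are asymptotic to positive constants times $\lambda(b_1)^N$ and $N\lambda(b_1)^N$, respectively. The absorption therefore has the same form $r\lambda^r$ as the bound (17).

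The effect is not restricted to small $B$ or $\Omega_c$. Neither $F_N$ nor $G_N$ vanishes identically in $A$. Indeed, $F$ and $G$ are odd and are not polynomials, while the mean of $\cos^Ms\cos Ns$ is positive for every odd $M\ge N$. Moreover, the periodic state is the unique fixed point of an analytic affine contraction. It is therefore real analytic on the connected domain $A,B,\Omega_c>0$, $0<\eta<1$. For each $N$, both the absorption and the dispersion then depend on $\varphi$, except on a parameter set of measure zero.

Physically, the atom absorbs $(N+1)/2$ photons from the nearer tone and emits $(N-1)/2$ into the farther one. The net energy equals that of one coupling photon, and the interference of the decay channels closes the loop. This is the analogue of the multiphoton interference behind carrier-envelope phase effects [12, 13].

We now turn to the optimality of the exponent, for which the expansion in $\Omega_c$ must be removed. Let $\Phi(\Omega_c)$ be the $B\to0$ limit of $S_1$ for the two-tone probe, and let $\Phi_{\max}$ be the supremum of $|\Phi|$ over real $\Omega_c$. Section 2.3 applies with $k=|\mathrm{Im}\,\Omega_c|$. Hence $\Phi$ is holomorphic and bounded by $2A$ for $|\mathrm{Im}\,\Omega_c|\le\Omega_s/2$. Hadamard's three-lines theorem, followed by Cauchy's estimate on the circle of radius $\Omega_s/(2N)$, gives

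$$
\frac\eta4|F_N-G_N|=|\Phi'(0)|\le\frac{2N}{\Omega_s}\,\Phi_{\max}^{1-1/N}(2A)^{1/N}.\tag{27}
$$

Therefore $\liminf\Phi_{\max}^{1/N}\ge\lambda(b_1)$.

For given $A$ and $\eta$, let $\Sigma(r)$ be the supremum of $|S_1|/\|g\|$ over all coupling fields, detunings and envelopes with $|f|\le A$ and $|\delta|/B=r$. Define the worst-case decay exponent by $J=-\limsup_{r\to\infty}r^{-1}\ln\Sigma(r)$. For equal decay rates and $0<\eta<1$, equations (17) and (27) give

$$
\boxed{\,\mathrm{arsinh}\frac{\Omega_s}{A}\le J\le\mathrm{arsinh}\frac{b_1}{A},\qquad b_1<2\Omega_s .}\tag{28}
$$

The two sides differ by less than a factor of two at every probe strength. Their ratio tends to 1 as $A\to0$. It also tends to 1 as $\eta\to0$, where both $b_1$ and $\Omega_s$ approach the two-level saturation value $\gamma_2/\sqrt2$. As $\eta\to1$, we have $b_1\to0$ and hence $J\to0$. The deterioration of (17) near maximal interference is thus a property of the atom.

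As an illustration, we take the values $\gamma_2=\gamma_3=\gamma$, $\eta=0.5$ and $A=0.01\gamma$ used in [5]. Then $\Omega_s\approx0.325\gamma$ and $\lambda\approx0.0154$. At $r=5$, equation (18) limits the phase-dependent part of $S/\|g\|$ to $2\times10^{-6}$, for any coupling field. For a saturating probe with $A=\gamma$, the limit is $5\times10^{-5}$ at $r=50$.

The trace-norm argument of section 2.3 uses only the single ground level and the inequality $\Gamma\ge\gamma_-Q$. With $\Omega_s=\gamma_-/2$, equations (15) and (17) therefore hold for any number of excited levels. They also hold with additional Lindblad terms such as dephasing or incoherent pumping. Since they are uniform in the one-photon detunings, they survive inhomogeneous broadening of the levels.

Three limitations should be noted. The lower estimate behind (28) uses slow pulses, so particular parameters with $|\delta|\gg\gamma$ may give stronger suppression. The dependence of (20) on optical depth is not claimed to be optimal. Finally, (13) fixes the OB curve, but it does not determine which branch is reached after a transient.

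## 4. Conclusion

The phase sensitivity of a V-type atom beyond the two-photon resonance condition has been analysed for arbitrary field strengths. It vanishes exactly for a monochromatic probe, at every degree of quantum interference. For a pulse it is in general non-zero, even when the entire spectrum is off resonance. Below maximal interference it is at most of order $r\exp[-(r-1)\,\mathrm{arsinh}(\Omega_s/A)]$, where $r$ is the ratio of the two-photon detuning to the spectral half-width. For equal decay rates this exponent is optimal within a factor of two, and asymptotically exact for a weak probe or weak interference. Exponential suppression persists at any optical depth.
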